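\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NE}{\overline{NE}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rddown}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Nklt}{Nklt}

\begin{document}

\title[A short proof of the cone theorem for fourfold pairs]{A short proof of
the cone theorem for effective fourfold pairs in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
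We give a short proof of Waldron's cone theorem for $\Q$-factorial log
canonical fourfold pairs with $K_X+\Delta\equiv M\geq0$ in positive and mixed
characteristic $p>5$, under the same hypothesis on log resolutions. A single dlt
modification of the fourfold replaces the tower of modifications and the
ascending chain condition in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

In positive characteristic, the cone theorem for singular varieties has to be
proved without vanishing theorems. Keel obtained a version for threefolds with
$K_X+\Delta\equiv M\geq0$ by adjunction to the components of $M$
\cite[Theorem 0.6]{Keel}. The full statement for threefolds in characteristic
$p>5$ came with the log minimal model program (LMMP): see
\cite{HX,CTX,Birkar,BW,WalLC} over algebraically closed fields,
\cite{DW,WalMFS} over imperfect fields, and \cite{BMP,TY} in mixed
characteristic.

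In dimension four, Hacon and Witaszek constructed dlt modifications, assuming
log resolutions \cite{HW}. Waldron recently combined their work with the
ascending chain condition (ACC) for threefold log canonical thresholds to prove
the theorem below. This note gives a shorter proof.

\begin{theorem}[{\cite[Theorem 1.1]{Wal}}]\label{thm:main}
Let $U$ be quasi-projective over an excellent ring of finite Krull dimension
which has a dualizing complex and no residue field of characteristic $2$, $3$ or
$5$. Let $(X,\Delta)$ be a four-dimensional $\Q$-factorial log canonical pair
with $\Q$-boundary, projective over $U$. Assume Conjecture~\ref{conj:res} for
$X$, and assume that $K_X+\Delta\equiv_U M$ for a $\Q$-divisor $M\geq0$. Then
the $(K_X+\Delta)$-negative extremal rays form a countable family $\{R_i\}$ with
the following properties.
\begin{enumerate}
\item $\NE(X/U)=\NE(X/U)_{K_X+\Delta\geq0}+\sum_iR_i$.
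\item The $R_i$ have no accumulation ray in $\NE(X/U)_{K_X+\Delta<0}$.
\item Every $R_i$ is spanned by an integral curve $C_i$ over $U$ which is the
image of a rational curve in the sense of Definition~\ref{def:short}, and
\[
 -6d_{C_i}\leq(K_X+\Delta)\cdot C_i<0,
\]
where $d_{C_i}$ is the index defined in \eqref{eq:index}.
\item If $A$ is a $U$-ample $\Q$-divisor, then $K_X+\Delta+A$ is negative on
only finitely many $R_i$.
\end{enumerate}
\end{theorem}

The same argument gives two further cases. The second includes every fourfold
of mixed characteristic.

\begin{theorem}\label{thm:more}
Theorem~\ref{thm:main} remains true if the existence of $M$ is replaced by
either of the following conditions:
\begin{enumerate}
\item $K_X+\Delta$ is pseudo-effective over $U$;
\item the image of $X$ in $U$ has positive dimension.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
The proof in \cite{Wal} lifts an extremal ray $R$ through successive dlt
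modifications until some component of the reduced boundary is negative on it.
The ACC is what makes this process stop. We ask for less: a boundary component
on which a certain divisor fails to be nef. One modification provides it.

Suppose that $R$ contains no curve as in (3). Convexity gives a divisor $D$ which
is negative on $R$, positive on all such curves, and negative only where
$K_X+\Delta$ is. Let $\lambda$ be the first value for which the non-klt locus of
$(X,\Delta+\lambda M)$ contains a $D$-negative curve. This pair may be far from
log canonical, but $D$ is nef on its non-log-canonical locus. On a dlt
modification, choose a boundary component $T$ whose image contains the curve,
and then choose any $D$-negative extremal ray of $T$. The part of the boundary
exceeding one is nonnegative on this ray and can be dropped. The cone theorem on
$T$ then produces a $D$-negative curve as in (3), which is a contradiction.

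As only the failure of nefness is pulled back, no extremal ray has to be lifted.
Thus we also do without the relative form of the theorem of Fulger and Lehmann
\cite{FL} used in \cite{Wal}. There is no reduction to the klt case, and we quote
the threefold cone theorem only over fields.

\begin{remark}
Several ideas here have earlier sources. Adding $M$ to the boundary is Keel's
strategy. Taking a dlt modification of a pair which is not log canonical and
dropping the excess is a step of \cite{Wal}. Our choice of $\lambda$ is modelled
on proofs of the cone theorem for foliations in characteristic zero, which select
a log canonical centre carrying the given ray and apply adjunction; see
\cite{Spicer}, \cite[Theorem 3.9]{ACSS} and \cite{CHLX}. Setting the
non-log-canonical locus aside goes back to Ambro and Fujino \cite{Ambro,Fujino}.
A separating divisor is pulled back to a dlt model in the proof of the cone
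theorem in \cite{WalLC}.
\end{remark}

\section{Preliminaries}

The base $U$ is always as in Theorem~\ref{thm:main}, and dimension means absolute
dimension. A \emph{pair} $(X,B)$ consists of a normal integral scheme $X$,
projective over $U$, and a $\Q$-divisor $B\geq0$ such that $K_X+B$ is
$\Q$-Cartier. The coefficients of $B$ may exceed one. We write $\Nlc(X,B)$ and
$\Nklt(X,B)$ for the loci where the pair is not log canonical and not klt,
respectively. Other terminology follows \cite{KM,Kollar,BMP}.

\subsection{Curves and the cone of curves}

A \emph{curve} on $X$ is an integral closed subscheme of dimension one lying over
a closed point $u\in U$, and degrees on it are taken over $\kappa(u)$. Nefness,
ampleness and numerical equivalence are relative to $U$. A divisor is
\emph{pseudo-effective} if its numerical class is a limit of classes of effective
$\Q$-Cartier $\Q$-divisors.

Fix an ample Cartier divisor $H$ on $X$ and put
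\[
 P_X=\{z\in\NE(X/U)\mid H\cdot z=1\}.
\]
The space $N_1(X/U)$ is finite-dimensional, and for each Cartier divisor $L$ the
divisors $mH\pm L$ are ample when $m\gg0$. Hence $P_X$ is a compact convex base
of $\NE(X/U)$. Its extreme points correspond to the extremal rays, and by
Minkowski's theorem it is the convex hull of these points. In particular, a
divisor which is not nef is negative on some extremal ray.

\begin{lemma}\label{lem:separate}
Let $z$ be an extreme point of $P_X$, and let $Q\subset P_X$ be a closed subset
not containing $z$. Then some $\Q$-Cartier $\Q$-divisor is negative on $z$ and
positive on $Q$.
\end{lemma}

\begin{proof}
The convex hull of $Q$ is compact, and it misses $z$ because
$P_X\setminus\{z\}$ is convex. So some affine function on the hyperplane
$\{H=1\}$ is negative at $z$ and positive on $Q$. This function is the
restriction of a linear form on $N_1(X/U)$, which we may perturb to be rational.
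\end{proof}

\begin{definition}\label{def:short}
A \emph{rational curve} on $X$ is a nonconstant $\overline{\kappa(u)}$-morphism
\[
 \gamma\colon\mathbb P^1_{\overline{\kappa(u)}}\longrightarrow
 X_{\overline u}:=X\times_U\Spec\overline{\kappa(u)},
\]
where $u\in U$ is a closed point. Its class is defined by
$L\cdot\gamma=\deg\gamma^*L$. We call $\gamma$ \emph{short} for a pair
$(X,\Delta)$ if $-6\leq(K_X+\Delta)\cdot\gamma<0$.
\end{definition}

Let $C\subset X$ be a curve over $u$, and let $\overline C$ be a reduced
irreducible component of its preimage in $X_{\overline u}$. The \emph{index} of
$C$ is the positive integer $d_C$ such that
\begin{equation}\label{eq:index}
 L\cdot C=d_C\,(L\cdot\overline C)
\end{equation}
for all Cartier divisors $L$ on $X$; see \cite[Lemma 4.1]{DW}. If a rational
curve $\gamma$ has degree $e$ onto $\overline C$, then $[\gamma]=e[C]/d_C$. By
L\"uroth's theorem the normalization of $\overline C$ is then a rational curve
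with $e=1$. Consequently a ray satisfies Theorem~\ref{thm:main}(3) if and only if
it is spanned by a short rational curve.

\begin{lemma}\label{lem:finite}
Let $(X,\Delta)$ be a pair and $A$ an ample $\Q$-divisor. The short rational
curves $\gamma$ with $(K_X+\Delta+A)\cdot\gamma<0$ lie in finitely many numerical
classes.
\end{lemma}

\begin{proof}
These classes lie in the compact set $\{z\in\NE(X/U)\mid A\cdot z\leq6\}$. They
also lie in the lattice of classes having integral degree on every Cartier
divisor.
\end{proof}

\subsection{LMMP inputs}

\subsubsection{Resolution of singularities}

In dimension at most three, projective log resolutions exist; see
\cite[Proposition 2.14]{BMP}. In dimension four we make the assumption of
\cite{HW,Wal}.

\begin{conjecture}\label{conj:res}
Each log pair whose underlying scheme is birational to $X$ has a log resolution
given by successive blowups of regular centres in the locus where the pair is not
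simple normal crossing.
\end{conjecture}

We say that $X$ satisfies $(\dagger)$ if either $\dim X\leq3$, or $X$ is a
$\Q$-factorial fourfold for which Conjecture~\ref{conj:res} holds.

\subsubsection{The cone theorem for threefolds over a field}

\begin{theorem}\label{thm:field}
Let $k$ be a field which either has characteristic $p>5$, or is algebraically
closed of characteristic zero. Let $(X,\Delta)$ be a $\Q$-factorial dlt pair of
dimension at most three, projective over $k$. Then each $(K_X+\Delta)$-negative
extremal ray is spanned by a short rational curve.
\end{theorem}

In positive characteristic this is \cite[Theorem 1.1]{DW}, in the form given in
\cite[Theorem 2.9]{WalMFS}. In characteristic zero see
\cite[Theorem 1.1]{Fujino}.

\subsubsection{The birational MMP and dlt modifications}

\begin{theorem}\label{thm:mmp}
Let $X$ be a normal integral scheme, projective over $U$ and satisfying
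$(\dagger)$. Let $\Theta$ be a $\Q$-boundary on $X$ and $h\colon W\to X$ a
projective log resolution of $(X,\Theta)$. Then there is a
$(K_W+h_*^{-1}\Theta+\Ex(h))$-MMP over $X$ which ends with a $\Q$-factorial dlt
minimal model, projective over $X$.
\end{theorem}

This is trivial in dimension one. It follows from \cite[Theorem 1.1]{Tanaka} in
dimension two, from \cite[Theorem G]{BMP} in dimension three, and from the
theorem of Hacon and Witaszek \cite[Theorem 1.1]{HW} in dimension four.

\begin{remark}
Hacon and Witaszek state their theorem over a perfect field, or over a mixed
characteristic DVR with perfect residue field. They explain that perfectness is
assumed because the threefold base point free theorem was not known more
generally. That theorem is now available by \cite[Theorem H]{BMP} and
\cite[Theorem 1.1]{WalMFS}, the latter being proved with the help of the ACC. On
this ground \cite[\S2.2.3]{Wal} takes the Hacon--Witaszek theorem as an input
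over all the bases $U$ considered here. We take the same input in the same
generality and do not reprove it. Our proof relies on \cite{Wal} for nothing
else.
\end{remark}

The following consequence is standard.

\begin{lemma}\label{lem:dlt}
Let $(X,B)$ be a pair such that $X$ satisfies $(\dagger)$. There are a projective
birational morphism $f\colon Y\to X$, a $\Q$-factorial dlt pair $(Y,\Gamma)$ and
a $\Q$-divisor $F\geq0$ such that $f^*(K_X+B)=K_Y+\Gamma+F$ and
\[
 f(\Supp F)\subseteq\Nlc(X,B),\qquad \Nklt(X,B)\subseteq f(\rddown{\Gamma}).
\]
In particular, $F=0$ if $(X,B)$ is log canonical.
\end{lemma}

\begin{proof}
Obtain $\Theta$ from $B$ by lowering to one every coefficient greater than one.
Let $(Y,\Gamma)$ be the minimal model given by Theorem~\ref{thm:mmp}, so that
$\Gamma$ is the sum of $f_*^{-1}\Theta$ and the reduced exceptional divisor of
$f\colon Y\to X$. Set $F=f^*(K_X+B)-(K_Y+\Gamma)$. Then $-F$ is nef over $X$ and
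$f_*F=B-\Theta\geq0$, so $F\geq0$ by the negativity lemma.

A component of $F$ is either exceptional or the strict transform of a component
of $B-\Theta$. It therefore has coefficient one in $\Gamma$ and coefficient
greater than one in $\Gamma+F$, which proves the first inclusion. Away from
$\rddown{\Gamma}$ the pair $(Y,\Gamma+F)$ agrees with $(Y,\Gamma)$ and is klt,
which proves the second.
\end{proof}

We also use adjunction \cite[Section 4.1]{Kollar}: if $(Y,\Gamma)$ is log
canonical and $T$ is the normalization of a component of $\rddown{\Gamma}$, then
$(K_Y+\Gamma)|_T\sim_{\Q}K_T+\Delta_T$ for a log canonical pair $(T,\Delta_T)$.

\section{Finding curves in extremal rays}

The first proposition lowers the dimension. It is the only place where a fourfold
is modified.

\begin{proposition}\label{prop:descent}
Let $(X,\Delta)$ be a log canonical pair such that $X$ satisfies $(\dagger)$. Let
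$D$ and $M$ be $\Q$-Cartier $\Q$-divisors such that $M\geq0$ and $\Supp M$
contains a $D$-negative curve. Then there are a rational number $\lambda\geq0$, a
log canonical pair $(T,\Delta_T)$ with $\dim T<\dim X$, a $U$-morphism
$g\colon T\to X$, and an extremal ray $R_T$ of $\NE(T/U)$ such that
\[
 g^*D\cdot R_T<0,\qquad
 (K_T+\Delta_T)\cdot R_T\leq g^*(K_X+\Delta+\lambda M)\cdot R_T.
\]
\end{proposition}

\begin{proof}
Take a log resolution $h\colon W\to X$ of $(X,\Delta+M)$ and write
\[
 h^*(K_X+\Delta)=K_W+\sum_ib_iE_i,\qquad h^*M=\sum_im_iE_i,
\]
where the $E_i$ are the components of $\Ex(h)\cup\Supp h_*^{-1}(\Delta+M)$. Thus
$b_i\leq1$ and $m_i\geq0$. Let $I$ be the set of indices $i$ for which $h(E_i)$
contains a $D$-negative curve. By hypothesis $m_i>0$ for some $i\in I$, so we may
define
\[
 \lambda=\min\left\{\frac{1-b_i}{m_i}\ \middle|\ i\in I,\ m_i>0\right\},
 \qquad B=\Delta+\lambda M.
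\]
Then $b_i+\lambda m_i\leq1$ for all $i\in I$, with equality at least once. Now
$\Nlc(X,B)$ is the union of the $h(E_i)$ with $b_i+\lambda m_i>1$, and
$\Nklt(X,B)$ is the union of those with $b_i+\lambda m_i\geq1$. Hence
\begin{equation}\label{eq:threshold}
 \text{$\Nklt(X,B)$ contains a $D$-negative curve $C_0$, while $\Nlc(X,B)$
 contains none.}
\end{equation}

Apply Lemma~\ref{lem:dlt} to $(X,B)$, obtaining $f\colon Y\to X$, $\Gamma$ and
$F$. Some component $S$ of $\rddown{\Gamma}$ satisfies $C_0\subseteq f(S)$. It is
not a component of $F$, since $C_0\not\subseteq\Nlc(X,B)$. Let $T$ be the
normalization of $S$, with induced morphism $g\colon T\to X$. Adjunction gives
\begin{equation}\label{eq:adjunction}
 g^*(K_X+B)\sim_{\Q}K_T+\Delta_T+F_T,
\end{equation}
where $(T,\Delta_T)$ is log canonical and $F_T=F|_T$ is effective and
$\Q$-Cartier. Some curve on $T$ maps onto $C_0$, so $g^*D$ is not nef. Choose an
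extreme point $z\in P_T$ with $g^*D\cdot z<0$, and let $R_T$ be its ray. By
\eqref{eq:adjunction}, it remains to prove that $F_T\cdot z\geq0$.

Consider the closed set
\[
 Q=\{w\in P_T\mid F_T\cdot w\geq0\ \text{ or }\ g^*D\cdot w\geq0\}.
\]
A curve on $T$ which is not contained in $\Supp F_T$ is nonnegative on $F_T$. A
curve contained in $\Supp F_T$ maps into $\Nlc(X,B)$, so it is nonnegative on
$g^*D$ by \eqref{eq:threshold}. Thus $Q$ meets the ray of every curve, and any
divisor which is positive on $Q$ is nef. Lemma~\ref{lem:separate} now shows that
$z\in Q$. Since $g^*D\cdot z<0$, this means that $F_T\cdot z\geq0$.
\end{proof}

We can now find the curves by induction on the dimension.

\begin{proposition}\label{prop:rays}
Let $(X,\Delta)$ be a log canonical pair such that $X$ satisfies $(\dagger)$, and
let $R$ be a $(K_X+\Delta)$-negative extremal ray of $\NE(X/U)$. Assume one of
the following:
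\begin{enumerate}
\item[(i)] $M\cdot R<0$ for some effective $\Q$-Cartier $\Q$-divisor $M$;
\item[(ii)] the image of $X$ in $U$ has positive dimension;
\item[(iii)] the image of $X$ in $U$ is a point and $\dim X\leq3$.
\end{enumerate}
Then $R$ is spanned by a short rational curve.
\end{proposition}

\begin{proof}
We use induction on $\dim X$, noting that (ii) or (iii) always holds in dimension
at most three. Suppose that no short rational curve spans $R$. Let $z$ be the
point of $R\cap P_X$, and choose $m>0$ in $\mathbb Z$ with
$(K_X+\Delta+\frac1mH)\cdot z<0$. Let $Q\subset P_X$ consist of the points on
which $K_X+\Delta+\frac1mH$ is nonnegative, together with the points lying on
rays of short rational curves. In case (i), add the points on which $M$ is
nonnegative. The set $Q$ is closed by Lemma~\ref{lem:finite}, and $z\notin Q$.
So Lemma~\ref{lem:separate} gives a $\Q$-Cartier $\Q$-divisor $D$ such that:
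\begin{enumerate}
\item[(a)] $D$ is not nef;
\item[(b)] $D$ is positive on every short rational curve;
\item[(c)] every $D$-negative class in $\NE(X/U)$ is $(K_X+\Delta)$-negative, and
in case (i) also $M$-negative.
\end{enumerate}

In each case we will construct a pair $(T,\Delta_T)$, covered either by the
induction hypothesis or by Theorem~\ref{thm:field}, together with a morphism
$g\colon T\to X$ and an extremal ray $R_T$ on $T$ such that
\begin{equation}\label{eq:goal}
 g^*D\cdot R_T<0,\qquad
 (K_T+\Delta_T)\cdot R_T\leq g^*(K_X+\Delta)\cdot R_T.
\end{equation}
This suffices. Indeed, $g_*R_T$ is a $D$-negative ray in $\NE(X/U)$, so
$g^*(K_X+\Delta)\cdot R_T<0$ by (c). Hence $R_T$ is $(K_T+\Delta_T)$-negative, and
is spanned by a rational curve $\gamma$ which is short for $(T,\Delta_T)$. The
composite $g\circ\gamma$ has negative degree on $D$, so it is nonconstant, and
\[
 -6\leq(K_T+\Delta_T)\cdot\gamma\leq(K_X+\Delta)\cdot(g\circ\gamma)<0.
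\]
This contradicts (b).

\emph{Case} (i). By (a) there is a $D$-negative curve, and by (c) it lies in
$\Supp M$. Apply Proposition~\ref{prop:descent}. We have $g^*M\cdot R_T<0$ by
(c), so \eqref{eq:goal} holds.

\emph{Case} (ii). Take a $D$-negative curve, lying over $u\in U$. The image of
$X$ in $U$ is integral of positive dimension and has an ample line bundle, so it
carries an effective Cartier divisor through $u$. Let $M$ be the pullback of this
divisor to $X$, and apply Proposition~\ref{prop:descent}. Since $M\equiv0$, we
again obtain \eqref{eq:goal}.

\emph{Case} (iii). Here $X$ is projective over a field $k$. If $k$ has positive
characteristic, put $(X',\Delta')=(X,\Delta)$. Otherwise let $(X',\Delta')$ be a
connected component of the base change of $(X,\Delta)$ to $\overline k$, which is
a log canonical pair over $\overline k$. Let $(T,\Delta_T)$ be the crepant
$\Q$-factorial dlt model of $(X',\Delta')$ given by Lemma~\ref{lem:dlt}, with
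induced morphism $g\colon T\to X$. Every curve on $X$ is the image of a curve on
$T$, so $g^*D$ is not nef. As $K_T+\Delta_T=g^*(K_X+\Delta)$, any
$g^*D$-negative extremal ray $R_T$ satisfies \eqref{eq:goal}.
\end{proof}

\section{Proof of the cone theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:more}]
Let $R$ be a $(K_X+\Delta)$-negative extremal ray. If $K_X+\Delta\equiv M\geq0$,
then $M\cdot R<0$. If $K_X+\Delta$ is only pseudo-effective, any effective
$\Q$-divisor whose class is close enough to that of $K_X+\Delta$ is negative on
$R$. So case (i) or (ii) of Proposition~\ref{prop:rays} applies, and $R$ is
spanned by a short rational curve. This proves (3), and (4) follows from
Lemma~\ref{lem:finite}.

The set $\{z\in P_X\mid(K_X+\Delta)\cdot z<0\}$ is the union, over the positive
integers $m$, of the relatively open sets
\[
 \{z\in P_X\mid(K_X+\Delta+\tfrac1mH)\cdot z<0\}.
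\]
By (4), each of these meets only finitely many extremal rays. Hence the
$(K_X+\Delta)$-negative extremal rays are countable and satisfy (2). Finally,
each point of $P_X$ is a convex combination of extreme points, and each extreme
point either is $(K_X+\Delta)$-nonnegative or spans one of the $R_i$. This
proves (1).
\end{proof}

\end{document}
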